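\documentclass[11pt]{amsart}
\usepackage[UKenglish]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsfonts,amssymb,mathtools}
\usepackage{enumitem} \setlist[enumerate]{label={\upshape(\arabic*)}}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{conj}[defn]{Conjecture}
\newtheorem{question}[defn]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\hs}{h^*}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\re}{Re}

\title[The $h^*$-vectors of IDP lattice polytopes]{The $h^*$-vectors of IDP lattice polytopes: optimal inequalities and prescribed coefficients}
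\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

\begin{abstract}
Stanley conjectured that $h$-vectors of standard graded Cohen--Macaulay domains are log-concave. By recent examples of Ferroni, even unimodality fails for $h^*$-vectors of lattice polytopes with the integer decomposition property (IDP). We determine what holds instead. The partial sums $H_k$ of the $h$-vector of every such domain satisfy $H_{j+l}^k\ge H_j^{k-l}H_k^l$ for $l\le k$. These inequalities generate all multiplicative inequalities between the $H_k$, and they characterise the orders of magnitude of $h^*$-coefficients of IDP polytopes. They also imply that unimodality holds up to a factor linear in the degree. On a fine scale there are no restrictions: every sequence of large integers whose ratios are close enough to $1$ occurs as a block of consecutive $h^*$-coefficients of a smooth IDP polytope.
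\end{abstract}

\maketitle

\section{Introduction and main results}

We begin with the terminology, for which \cite{BR} is a general reference. Let $P\subset\R^n$ be a \emph{lattice polytope} of dimension $d$, that is, a polytope with vertices in $\Z^n$, and let $E_P(k)=|kP\cap\Z^n|$. The \emph{$\hs$-vector} $(\hs_0,\dots,\hs_d)$ of $P$ is given by
\[
\sum_{k\ge0}E_P(k)t^k=\frac{\hs_0+\hs_1t+\dots+\hs_dt^d}{(1-t)^{d+1}},
\]
and the \emph{degree} of $P$ is the degree of the numerator. One calls $P$ \emph{IDP} if, for all $k\ge1$, the lattice points of $kP$ are the $k$-fold sums of lattice points of $P$, and \emph{very ample} if this is so for large $k$. A polytope with a unimodular triangulation is IDP. One calls $P$ \emph{smooth} if the primitive edge vectors at each vertex form a basis of the lattice parallel to $P$. A sequence is \emph{unimodal} if it weakly increases and then weakly decreases. We write $\N=\{0,1,2,\dots\}$ and $[n]=\{1,\dots,n\}$, and $|y|$ denotes the sum of the entries of a vector $y$.

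The Ehrhart ring of an IDP polytope is a standard graded Cohen--Macaulay domain, and its $h$-vector is the $\hs$-vector. Stanley \cite[Conjecture~4]{Stanley} conjectured log-concavity for the $h$-vectors of all such domains. The following consequence became a guiding problem of Ehrhart theory, see \cite{SvL,FH}.

\begin{conj}\label{conj}
The $\hs$-vector of an IDP polytope is unimodal.
\end{conj}

Adiprasito, Papadakis, Petrotou and Steinmeyer \cite{APPS,APP} proved this for Gorenstein polytopes, and Hibi and Miyashita \cite{HM} for nearly Gorenstein ones. For every IDP polytope it is shown in \cite{APPS,APP}, extending \cite{Ath}, that
\begin{equation}\label{eq:APP}
\hs_{\lfloor (d+1)/2\rfloor}\ge\dots\ge\hs_d\ge0
\qquad\text{and}\qquad
\hs_k\ge\hs_{d+1-k}\quad\text{for }1\le k\le\tfrac{d+1}2 .
\end{equation}
In the other direction, Hofscheier, Kurylenko and Nill found IDP polytopes violating log-concavity \cite{HKN1} and a very ample polytope violating unimodality \cite{HKN2}. Ferroni \cite{Ferroni} then disproved Conjecture~\ref{conj} with a smooth $40$-dimensional polytope having $\hs_{18}>\hs_{19}<\hs_{20}$.

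This leaves the problem behind the conjecture: which shapes can these vectors have? Our first theorem solves it up to bounded factors. For an $h$-vector $(h_0,h_1,\dots)$, continued by zeros, put $H_k\coloneqq h_0+\dots+h_k$.

\begin{thm}\label{thm:A}\leavevmode
\begin{enumerate}
\item The $h$-vector of every standard graded Cohen--Macaulay domain over a field, in particular the $\hs$-vector of every IDP polytope, satisfies
\begin{equation}\label{eq:P}
H_{j+l}^{\,k}\ \ge\ H_j^{\,k-l}\,H_k^{\,l}\qquad\text{for all } j\ge0 \text{ and } 1\le l\le k.
\end{equation}
\item For every $s\ge2$ there are $d$, $n\ge s$ and $C$ with the following property. Let $1=x_0\le x_1\le\dots\le x_s$ be real numbers satisfying those inequalities \eqref{eq:P} whose indices are at most $s$, and put $x_k=x_s$ for $k>s$. Then some smooth IDP polytope of dimension $d$ and degree $n$ has
\[
x_k/C\ \le\ \hs_k\ \le\ Cx_k\qquad\text{for } 0\le k\le n.
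\]
\end{enumerate}
\end{thm}

For instance, $H_k^{k+1}\ge H_{k-1}^kH_{k+1}$ takes the place of log-concavity. Part (2) of the next corollary shows that the two halves of the theorem match.

\begin{cor}\label{cor}\leavevmode
\begin{enumerate}
\item Every standard graded Cohen--Macaulay domain satisfies
\[
h_j\ \ge\ \frac{\log 2}{k}\,\min(h_i,h_k)\qquad\text{for } i<j<k .
\]
\item For each $d$ there is $C_d$ such that $\hs_k\le H_k\le C_d\,\hs_k$ for every $d$-dimensional IDP polytope and every $k$ up to its degree.
\item For $\alpha_1,\dots,\alpha_s\in\R$ the following are equivalent:
\begin{enumerate}[label={\upshape(\alph*)}]
\item $\prod_k H_k^{\alpha_k}\ge1$ for all standard graded Cohen--Macaulay domains;
\item in each dimension, $\prod_k(\hs_k)^{\alpha_k}$ has a positive lower bound on the smooth IDP polytopes of degree at least $s$;
\item the inequality in (a) is a product of nonnegative powers of inequalities \eqref{eq:P}.
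\end{enumerate}
\end{enumerate}
\end{cor}

So a valley in the $\hs$-vector of an IDP polytope has depth ratio at most $d/\log2$, however large the volume is. Our second theorem concerns the fine scale, which Theorem~\ref{thm:A} does not see. Here the coefficients can be prescribed exactly.

\begin{thm}\label{thm:B}
For every $L\ge1$ there are integers $d,a,C$ and a real $\varepsilon>0$ with the following property. Let $b_0,\dots,b_L$ be integers with $C\le b_i\le(1+\varepsilon)b_j$ for all $i,j$. Then some smooth $d$-dimensional lattice polytope with a regular unimodular triangulation has
\[
(\hs_a,\hs_{a+1},\dots,\hs_{a+L})=(b_0,b_1,\dots,b_L).
\]
\end{thm}

In particular, every finite sequence of integers occurs as a sequence of consecutive differences $\hs_{i+1}-\hs_i$ of a smooth IDP polytope. Finally, we observe in Proposition~\ref{prop:linear} that \eqref{eq:APP} is the complete list of linear inequalities in a given dimension.

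Let us say where the ideas come from. With $|kB|$ in place of $H_k$, for a finite set $B$ in an abelian group, \eqref{eq:P} is a consequence of Pl\"unnecke's theorem \cite{Plu}. We need a version for subspaces of a field. Its case $l=1$ is due to Lecouvey \cite{Lec}, and we obtain the general case by adapting two arguments of Petridis \cite{Pet1,Pet2}. Additive inequalities between partial sums of $\hs$-vectors were found earlier in \cite{HKaN}. All polytopes in the two theorems are Cayley sums, a choice we owe to \cite{Ferroni}. The construction for Theorem~\ref{thm:A} develops the degree count in \cite[Section~5]{Ferroni}, and the proof of Theorem~\ref{thm:B} starts from a limit of the family in \cite[Section~4]{Ferroni}. No computer calculations are used.

\section{Proof of the inequalities}

For subspaces $X,B$ we write $XB$ for the span of all products $xb$. The first lemma is the argument of \cite{Pet2}.

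\begin{lem}\label{lem:petridis}
Let $M_0,M_1,M_2,B$ be finite-dimensional vector spaces with bilinear maps $M_i\times B\to M_{i+1}$ such that $(xb)c=(xc)b$ for $x\in M_0$ and $b,c\in B$. Assume that $xB\neq0$ for all nonzero $x\in M_0$, and that $\dim YB\ge\kappa\dim Y$ for all subspaces $Y\subseteq M_1$. Then $\dim M_1\ge\kappa\dim M_0$.
\end{lem}

\begin{proof}
We may assume $M_0\ne0$. Choose a nonzero $X\subseteq M_0$ minimising $\lambda=\dim XB/\dim X$. We claim that $\dim XBD\le\lambda\dim XD$ for every subspace $D\subseteq B$. Suppose this holds for $D$, let $D'=D+\langle c\rangle$, and put $W=\{x\in X: xc\in XD\}$. Then $\dim XD'=\dim XD+\dim X-\dim W$. Since $WBc=WcB\subseteq XBD$, minimality gives
\[
\dim XBD'\le\dim XBD+\dim XB-\dim WB\le\lambda\dim XD'.
\]
The claim follows by induction. For $D=B$ it yields $\kappa\dim XB\le\lambda\dim XB$. As $XB\ne0$, we get $\lambda\ge\kappa$, and so $\dim M_1\ge\dim M_0B\ge\kappa\dim M_0$.
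\end{proof}

The next proof is a linear version of the minimum cut argument in \cite{Pet1}.

\begin{prop}\label{prop:plu}
Let $K/K_0$ be a field extension, let $A,B\subseteq K$ be finite-dimensional $K_0$-subspaces, and let $\kappa>0$. If $\dim XB^k\ge\kappa^k\dim X$ for all subspaces $X\subseteq A$, then $\dim AB^l\ge\kappa^l\dim A$ for $1\le l\le k$.
\end{prop}

\begin{proof}
To subspaces $U_i\subseteq AB^i$ for $0\le i\le k$, with $U_k=0$, assign the cost
\[
\dim (A/U_0)+\sum_{i=1}^k\kappa^{-i}\dim\bigl((U_{i-1}B+U_i)/U_i\bigr).
\]
There are finitely many possible costs. Among the sequences of least cost, take one with $\sum_i\dim U_i$ minimal.

Suppose that $U_{i-1}B\not\subseteq U_i$ for some $1\le i<k$. Put $W=\{x\in U_{i-1}:xB\subseteq U_i\}$ and
\[
M_0=U_{i-1}/W\neq0,\qquad M_1=(U_{i-1}B+U_i)/U_i,\qquad M_2=AB^{i+1}/U_iB .
\]
Let $Y\subseteq M_1$. Replacing $U_i$ by the preimage of $Y$ lowers the $i$th term of the cost by $\kappa^{-i}\dim Y$ and raises the next term by at most $\kappa^{-i-1}\dim YB$. Hence $\dim YB\ge\kappa\dim Y$, and Lemma~\ref{lem:petridis} gives $\dim M_1\ge\kappa\dim M_0$. Now replace $U_{i-1}$ by $W$. This removes the term $\kappa^{-i}\dim M_1$ and raises the preceding term by at most $\kappa^{1-i}\dim M_0$. The cost does not increase while $\sum_i\dim U_i$ drops, a contradiction.

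Therefore $U_0B^{k-1}\subseteq U_{k-1}$, and the least cost is at least
\[
\dim(A/U_0)+\kappa^{-k}\dim U_0B^k\ \ge\ \dim A .
\]
On the other hand, taking $U_i=AB^i$ for $i<l$ and $U_i=0$ for $i\ge l$ costs $\kappa^{-l}\dim AB^l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(1)]
Let $R$ be the domain, which we may assume has positive dimension. After a purely transcendental extension, the ground field $\Bbbk$ is infinite. Choose a linear system of parameters $\theta_0,\dots,\theta_d$. Then $R$ is a free $\Bbbk[\theta_0,\dots,\theta_d]$-module with $h_i$ basis elements of degree $i$. Let $K$ be the fraction field of $R$, let $K_0=\Bbbk(\theta_1/\theta_0,\dots,\theta_d/\theta_0)$, and let $B$ be the $K_0$-span of $R_1/\theta_0$. As $R$ is standard graded, $B^j$ is the $K_0$-span of $R_j/\theta_0^j$. It has the basis $f/\theta_0^{\deg f}$, where $f$ runs through the basis elements of $R$ of degree at most $j$. Thus $\dim B^j=H_j$.

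Take $A=B^j$ and $\kappa=(H_k/H_j)^{1/k}$. Since $K$ is a field, every nonzero $X\subseteq A$ satisfies $\dim XB^k\ge H_k\ge\kappa^k\dim X$. Proposition~\ref{prop:plu} gives $H_{j+l}\ge\kappa^lH_j$, which is \eqref{eq:P}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}(1) and (2)]
For $j,k\ge1$, the case $l=1$ of \eqref{eq:P} reads $(1+h_j/H_{j-1})^k\ge H_k/H_{j-1}$. Taking logarithms,
\begin{equation}\label{eq:log}
h_j\ \ge\ \frac{H_{j-1}}k\,\log\frac{H_k}{H_{j-1}} .
\end{equation}
Let $i<j<k$ and $\mu=\min(h_i,h_k)$. Then $\mu\le H_{j-1}$ and $H_k\ge H_{j-1}+\mu$. Since $\log(1+x)\ge x\log2$ on $[0,1]$, part (1) follows.

Now let $P$ be IDP of dimension $d$ and degree $s$. By Pikhurko \cite{Pik}, a $d$-dimensional lattice polytope with $I\ge1$ interior lattice points has normalised volume at most $c_dI$, with $c_d$ depending only on $d$. The polytope $(d+1-s)P$ has $\hs_s$ interior lattice points, and $P$ has normalised volume $H_s$. Hence $H_s\le c_d\hs_s$. For $1\le j\le s$ we obtain $H_s/H_{j-1}\ge1+1/c_d$, and \eqref{eq:log} with $k=s$ proves (2).
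\end{proof}

\section{Cayley sums and optimality}

Let $X$ be a finite set. For nonempty $I\subseteq X$ put $\Delta_I=\conv(e_i:i\in I)\subset\R^X$. A \emph{generalised permutohedron} is a polytope in $\R^X$ all of whose edges are parallel to roots $e_i-e_j$. Examples are Minkowski sums of dilates of the $\Delta_I$, and so, up to lattice equivalence, all boxes. The \emph{Cayley sum} of $K_1,\dots,K_m\subset\R^X$ is the convex hull of the sets $K_i\times\{e_i\}\subset\R^X\times\R^m$. If $P$ is the Cayley sum of lattice polytopes $K_i$, then
\begin{equation}\label{eq:cayley}
E_P(k)=\sum_{y\in\N^m,\ |y|=k}\bigl|(y_1K_1+\dots+y_mK_m)\cap\Z^X\bigr| .
\end{equation}

Backman and Liu \cite{BL} proved that every lattice generalised permutohedron has a regular unimodular triangulation. Their method also handles Cayley sums, as they point out for matroid polytopes.

\begin{lem}\label{lem:cayley}
The Cayley sum of lattice generalised permutohedra $K_1,\dots,K_m$ has a regular unimodular triangulation. It is smooth if the $K_i$ are simple and have the same normal fan.
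\end{lem}

\begin{proof}
Lift each $K_i$ by a generic linear form $\ell_i$. A maximal cell of the induced subdivision is the Cayley sum of faces $F_i$ of the $K_i$. There is one linear form agreeing with $\ell_i$ on the direction space $V_i$ of $F_i$ for all $i$. So any relation $\sum v_i=0$ with $v_i\in V_i$ forces $\sum\ell_i(v_i)=0$, and by genericity the sum of the $V_i$ is direct. The roots are totally unimodular, so the lattice of $\bigoplus V_i$ is the sum of the lattices of the $V_i$. Now perturb the lifting by heights that induce regular unimodular triangulations of the $K_i$. Each cell is then subdivided into joins of unimodular simplices, and these joins are unimodular.

Suppose that the $K_i$ are simple with the same normal fan. The edges of the Cayley sum at a vertex of $K_i$ are those of $K_i$, together with one edge to the corresponding vertex of each other summand. The former are parallel to linearly independent roots, so the primitive edge vectors form a lattice basis.
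\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(2)]
Put $c_k=\log x_k$. Then
\begin{equation}\label{eq:cone}
c_j+\tfrac lk(c_k-c_j)\le c_{j+l}\qquad\text{for } j\ge0,\ 1\le l\le k\le s,
\end{equation}
by assumption if $j+l\le s$, and by monotonicity otherwise.

We use $n=s\cdot s!$ coordinates, indexed by the pairs $(r,\omega)$ with $r\in[s]$ and $\omega\in[1]\times[2]\times\dots\times[s]$. Give $(r,\omega)$ the weight $w_r=(c_r-c_{r-1})/s!\ge0$. There are $m=\binom{s+1}2$ summands, indexed by the pairs $(k,i)$ with $1\le i\le k\le s$. Say that $(k,i)$ \emph{covers} $(r,\omega)$ if $r\le k$ and $\omega_k=i$. Let $K_{k,i}$ be the lattice box with side length $\lceil e^{w_r}\rceil$ in the coordinates $(r,\omega)$ it covers, and side length $1$ in the others. By Lemma~\ref{lem:cayley}, the Cayley sum $P$ of these boxes is smooth and IDP. Its dimension is $d=n+m-1$. The first dilate with an interior lattice point is $mP$, so its degree is $n$.

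For a set $S$ of summands let $w(S)$ be the total weight of the coordinates covered by some member of $S$. We claim that
\[
\max_{|S|\le q}w(S)=c_q\qquad\text{for all }q\ge0 .
\]
For $k=\min(q,s)$, the summands $(k,1),\dots,(k,k)$ cover exactly the coordinates with $r\le k$, whose weight is $c_q$. For the upper bound we show $w(S)\le c_{|S|}$ by induction. Let $k$ be the largest first index occurring in $S$, and let it occur $l$ times. Let $S'$ consist of the remaining $j=|S|-l$ members. The set covered by $S'$ lies in $\{r\le k\}$, and membership in it does not depend on $\omega_k$. Hence
\[
w(S)=w(S')+\tfrac lk\bigl(c_k-w(S')\bigr)\le c_j+\tfrac lk(c_k-c_j)\le c_{j+l}
\]
by induction and \eqref{eq:cone}. This proves the claim.

Write $\asymp$ for equality up to factors bounded in terms of $s$, and let $q\le n$. In the sum \eqref{eq:cayley} for $E_P(q)$, the term of a vector $y$ with support $S$ is $\asymp e^{w(S)}$. So $E_P(q)\asymp x_q$. Moreover $E_P(q)=\sum_{i\le q}\hs_i\binom{q-i+d}d\asymp H_q$, and $H_q\asymp\hs_q$ by Corollary~\ref{cor}(2).
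\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}(3)]
Theorem~\ref{thm:A}(1) shows that (c) implies (a), and Corollary~\ref{cor}(2) shows that (a) implies (b). Assume (b), where we may take $s\ge2$. Let $0=c_0\le\dots\le c_s$ satisfy \eqref{eq:cone} whenever $j+l\le s$. Applying Theorem~\ref{thm:A}(2) to $x_k=e^{Nc_k}$ with $N\to\infty$ gives $\sum\alpha_kc_k\ge0$. By Farkas' lemma, the inequality in (a) is a product of nonnegative powers of \eqref{eq:P} and of the inequalities $H_{k+1}\ge H_k$. For $k\ge1$ the latter is the case $j=1$, $l=k$ of \eqref{eq:P}. For $k=0$ it is the product of $H_1^2\ge H_2$ and $H_2\ge H_1$.
\end{proof}

\section{A flat block that can be perturbed}\label{sec:flat}

We turn to Theorem~\ref{thm:B}. In this section we construct limits of $\hs$-vectors that have $L+1$ equal consecutive entries, in a way that is stable under perturbation.

Let $A_r(u)$ be the Eulerian polynomial, which counts permutations of $[r]$ by descents, and put $a_r=A_r/r!$. Thus $a_0=a_1=1$, and Euler's formulas state that
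\begin{equation}\label{eq:euler}
\sum_{y\ge0}\frac{y^r}{r!}\,t^y=\frac{t^ra_r(1/t)}{(1-t)^{r+1}},\qquad
\sum_{r\ge0}a_r(u)z^r=\frac{u-1}{u-e^{(u-1)z}} .
\end{equation}
For $\varphi\in\R[y_1,\dots,y_m]$ of degree at most $n$, define
\[
T_n\varphi\coloneqq(1-t)^{n+m}\sum_{y\in\N^m}\varphi(y)\,t^{|y|}.
\]
By \eqref{eq:euler}, this is a polynomial in $t$ of degree at most $n$.

For $I\subseteq[n]$ write $\Delta(I)=\Delta_{\{0\}\cup I}$. A \emph{tuple of rank $n\ge1$} is a sequence $K=(K_1,\dots,K_m)$ of polytopes $K_i=\sum_{I\subseteq[n]}c_{i,I}\Delta(I)$ with real $c_{i,I}\ge0$. Measuring $n$-dimensional volume relative to the lattice, we have
\[
v_K(y)\coloneqq\vol\Bigl(\sum_iy_iK_i\Bigr)=\sum_{|\alpha|=n}V_\alpha\frac{y^\alpha}{\alpha!},
\]
where the $V_\alpha$ are the normalised mixed volumes. They can be computed by multilinearity from the following rule \cite[Sections~5 and~9]{Pos}: the normalised mixed volume of $\Delta(I_1),\dots,\Delta(I_n)$ is $1$ if $I_1,\dots,I_n$ have a system of distinct representatives, and $0$ otherwise. The \emph{profile} of $K$ is
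\begin{equation}\label{eq:profile}
\Phi_K(u)\coloneqq\sum_{|\alpha|=n}V_\alpha\prod_ia_{\alpha_i}(u),\qquad\text{so that}\qquad T_nv_K=t^n\Phi_K(1/t).
\end{equation}
The number of lattice points in a Minkowski sum of integer dilates of lattice polytopes is a polynomial in the dilation factors, and its top-degree part is the volume \cite{McM}. So if $K$ is integral and $v_K\ne0$, then by \eqref{eq:cayley} the Cayley sum of $NK_1,\dots,NK_m$ has $\hs$-polynomial $N^nt^n\Phi_K(1/t)+O(N^{n-1})$.

Let $\mathcal B$ be a closed ball. A \emph{family of tuples} $K(\xi)$, $\xi\in\mathcal B$, has fixed $n$ and $m$ and continuous coefficients $c_{i,I}(\xi)$. A family of power series in $u$, indexed by $\mathcal B$, is \emph{attainable} if any finitely many of its coefficients can be approximated arbitrarily well, uniformly on $\mathcal B$, by those of $\Phi_{K(\xi)}$ for a family of tuples. Attainability is preserved by limits that are uniform in each coefficient. It is preserved by multiplication with a positive continuous function, since we can dilate. It is also preserved by products, since concatenating tuples whose ground sets share only $0$ multiplies their profiles.

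We will use twice that, for fixed $p$,
\begin{equation}\label{eq:many}
M^{-p}\sum_{\beta\in\N^M,\ |\beta|=p}\ \prod_ia_{\beta_i}(u)\ \longrightarrow\ \frac1{p!}\qquad(M\to\infty).
\end{equation}
Indeed, $\binom Mp$ of the vectors $\beta$ have entries in $\{0,1\}$, and there are $O(M^{p-1})$ others.

For $\ell\ge1$ and $0<\lambda\le1$ put
\[
g_{\ell,\lambda}(x)=\lambda+x+x^2+\dots+x^\ell+\lambda x^{\ell+1}\eqqcolon\sum_i\gamma_ix^i,
\qquad
F_{R,\ell,\lambda,q}(u)=\sum_i\gamma_iq^ia_{R+i}(u).
\]

\begin{lem}\label{lem:attain}
For integers $R\ge0$, $\ell\ge1$ and continuous functions $\lambda\colon\mathcal B\to(0,1]$ and $q\colon\mathcal B\to(0,\infty)$, the family $F_{R,\ell,\lambda,q}$ is attainable. So is the constant family
\[
G(u)\coloneqq\sum_{r\ge0}a_r(u)=\frac{1-u}{e^{u-1}-u}.
\]
\end{lem}

\begin{proof}
Let $R'=R+\ell+1$ and $n>R'$. Define $\mu,\mu'\in(0,1]$ by $(1-\mu)^{R'}=(1-\mu')^{n-R}=1-\lambda$, and put
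\[
K'=(1-\mu)\Delta([R'-1])+\mu\Delta([R']),\qquad
K''=(1-\mu')\Delta([n]\setminus[R+1])+\mu'\Delta([n]\setminus[R]).
\]
Let $V_r$ be the normalised mixed volume of $r$ copies of $K'$ and $n-r$ copies of $K''$, and expand it multilinearly. Distinct representatives always exist if $R<r<R'$, and never if $r<R$ or $r>R'$. For $r=R'$ they exist exactly when $[R']$ is chosen at least once, and for $r=R$ exactly when $[n]\setminus[R]$ is chosen at least once. Hence $V_{R+i}=\gamma_i$ for $0\le i\le\ell+1$, and all other $V_r$ vanish.

Take the tuple consisting of $\frac qnK'$ and $M$ copies of $\frac1MK''$. By \eqref{eq:many}, as $M\to\infty$ its profile multiplied by $n!\,q^{-R}$ tends to
\[
\sum_r\frac{n!}{(n-r)!\,n^r}\,V_r\,q^{r-R}a_r(u),
\]
and this tends to $F_{R,\ell,\lambda,q}$ as $n\to\infty$.

For $0<u<1$, the second series in \eqref{eq:euler} has radius of convergence $\log u/(u-1)>1$ in $z$. So $\sum_ra_r(u)$ converges to the stated function. As the $a_r$ have nonnegative coefficients, $F_{0,\ell,1,1}\to G$ coefficientwise as $\ell\to\infty$.
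\end{proof}

The coefficients of $G$ tend to $2$ and oscillate, with one frequency for each pair of non-real poles. We shall control the first few frequencies separately, by multiplying with polynomials $F$ that vanish near these poles.

\begin{lem}\label{lem:poles}
The poles of $(1-u)G(u)$ are simple and form conjugate pairs $u_j,\bar u_j$ for $j\ge1$, with $\operatorname{Im}u_j>0$ and $|u_1|<|u_2|<\cdots$. The numbers $S_j=(u_j-1)/\Log u_j$ have arguments in $(0,\pi/2)$ and pairwise distinct absolute values. Moreover, $a_r(u_j)\sim S_j^{r+1}/u_j$ as $r\to\infty$.
\end{lem}

\begin{proof}
The only real zero of $e^{u-1}-u$ is the double zero $1$, which cancels. All other zeros are simple. Let $u=1+\sigma+iy$ with $y>0$, and let $\phi=\Arg u$. Then $u$ is a zero if and only if $|u|=e^\sigma$ and $y-\phi\in2\pi\N$. Along the curve $|u|=e^\sigma$, parametrised by $\sigma\ge0$, the function $y-\phi$ runs from $0$ to $\infty$. So there are infinitely many zeros, and a zero with $y>0$ is determined by $|u|$.

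The case $y=\phi$ cannot occur: $e^\sigma\sin\phi=\phi$ would give $\sigma>0$, while $1+\sigma=\phi\cot\phi<1$. Hence $y>2\pi>\phi$ and $\sigma>1.8$ at each zero, and $S=(\sigma+iy)/(\sigma+i\phi)$ has argument in $(0,\pi/2)$. On the curve we have
\[
|S|^2=\frac{(e^{2\sigma}-1-2\sigma)/\sigma^2}{1+(\phi/\sigma)^2},
\]
and the numerator increases with $\sigma$. For $\sigma\ge1.8$ we have $\cos\phi=(1+\sigma)e^{-\sigma}\in(0,\frac12)$. Therefore $\sigma\phi'(\sigma)=\sigma^2e^{-\sigma}/\sin\phi<1<\phi$, and $\phi/\sigma$ decreases. So $|S_j|$ increases strictly with $j$.

Finally, for $u=u_j$ the second function in \eqref{eq:euler} has its poles at $z=(\Log u_j+2\pi ik)/(u_j-1)$, $k\in\Z$. The unique pole nearest to $0$ is $1/S_j$. It is simple with residue $-1/u_j$, which gives the asymptotics.
\end{proof}

\begin{lem}\label{lem:zero}
All non-real roots of $g_{\ell,\lambda}$ have absolute value $1$. For each $\theta\in(0,\pi/2)$ there are $\ell$ and $\lambda^0\in(0,1)$ such that the map $(\rho,\lambda)\mapsto g_{\ell,\lambda}(\rho e^{i\theta})\in\CC\cong\R^2$ vanishes at $(1,\lambda^0)$ and has invertible derivative there.
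\end{lem}

\begin{proof}
Put $\tilde g(x)=x^{-(\ell+1)/2}g_{\ell,\lambda}(x)$. For $0<\theta<\pi$ we have
\[
\sin(\theta/2)\,\tilde g(e^{i\theta})=\lambda\sin\tfrac{(\ell+2)\theta}2+(1-\lambda)\sin\tfrac{\ell\theta}2\eqqcolon\psi(\theta,\lambda).
\]
At $\theta=(2k+1)\pi/(\ell+1)$ this equals $(-1)^k\cos(\theta/2)$. There are $\lceil\ell/2\rceil$ such points in $(0,\pi)$, so at least $\ell-2$ of the $\ell+1$ roots lie on the unit circle. Since $g_{\ell,\lambda}$ is real and palindromic, non-real roots off the circle come in groups of four. So there are none.

Given $\theta\in(0,\pi/2)$, choose $\ell$ with $\ell\theta<2\pi<(\ell+2)\theta$. The angles $\ell\theta/2$ and $(\ell+2)\theta/2$ lie on opposite sides of $\pi$, at distance less than $\pi/2$ from it. Their sines have opposite signs and their cosines are negative. Hence $\psi(\theta,\lambda^0)=0$ for some $\lambda^0\in(0,1)$, and both partial derivatives of $\psi$ are nonzero there. At this point $\partial_\lambda\tilde g$ is real and nonzero, while $\partial_\rho\tilde g=-i\,\partial_\theta\tilde g$ is purely imaginary and nonzero.
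\end{proof}

For a closed ball $\mathcal B\subset\R^L$, call a continuous map $\mathcal B\to\R^L$ \emph{essential} if it has no zero on $\partial\mathcal B$ and its Brouwer degree at $0$ is nonzero. An essential map has a zero. It stays essential under small uniform perturbations and under linear automorphisms of $\R^L$. We write $[u^k]$ for the coefficient of $u^k$.

\begin{prop}\label{prop:flat}
For every even $L\ge2$ there are a closed ball $\mathcal B\subset\R^L$, an integer $k\ge1$ and a family of tuples $K(\xi)$ of rank at least $k+L$ such that the map
\begin{equation}\label{eq:essential}
\xi\longmapsto\Bigl([u^{k+i}]\,(1-u)\Phi_{K(\xi)}(u)\Bigr)_{i=1,\dots,L}
\end{equation}
is essential.
\end{prop}

\begin{proof}
Let $J=L/2$. For $j\in[J]$ take $\ell_j$ and $\lambda_j^0$ from Lemma~\ref{lem:zero} with $\theta=\Arg S_j$. For $\xi=(\rho_j,\lambda_j)_{j\in[J]}$ near $\xi^0=(1,\lambda^0_j)_{j\in[J]}$ put
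\[
F_\xi=\prod_{j=1}^JF_{R,\,\ell_j,\,\lambda_j,\,\rho_j/|S_j|}.
\]
By Lemma~\ref{lem:poles}, for each $l\in[J]$ we have, locally uniformly in $\xi$,
\[
\frac{F_\xi(u_l)}{a_R(u_l)^J}\ \longrightarrow\ \Psi_l(\xi)\coloneqq\prod_{j=1}^Jg_{\ell_j,\lambda_j}\bigl(\rho_jS_l/|S_j|\bigr)\qquad(R\to\infty).
\]
At $\xi^0$ the factor with $j=l$ vanishes. The other factors do not, because $S_l/|S_j|$ is neither real nor of absolute value $1$. So $\Psi=(\Psi_l)_l$ vanishes at $\xi^0$, and its derivative there is block diagonal and invertible. Thus $\Psi$ is essential on a small ball $\mathcal B$ around $\xi^0$. Fix $R$ so large that $\xi\mapsto(F_\xi(u_l))_{l\in[J]}\in\CC^J\cong\R^L$ is essential on $\mathcal B$.

Let $r_l\ne0$ be the residue of $(1-u)G(u)$ at $u_l$, and let $|u_J|<\varrho<|u_{J+1}|$. The residue theorem gives, uniformly on $\mathcal B$,
\[
[u^k]\,(1-u)G(u)F_\xi(u)=-2\re\sum_{l=1}^Jr_lF_\xi(u_l)u_l^{-k-1}+O(\varrho^{-k}).
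\]
Define $\Lambda_k\colon\CC^J\to\R^L$ by $\Lambda_k(w)=\bigl(-2\re\sum_lr_lw_lu_l^{-k-i-1}\bigr)_{i\in[L]}$. The $L$ numbers $u_l,\bar u_l$ are distinct, so $\Lambda_0$ is invertible by Vandermonde's determinant. As $\Lambda_k(w)=\Lambda_0((w_lu_l^{-k})_l)$, we have $\|\Lambda_k^{-1}\|=O(|u_J|^k)$. Consider the map \eqref{eq:essential} with $GF_\xi$ in place of $\Phi_{K(\xi)}$. Its composition with $\Lambda_k^{-1}$ converges uniformly to $(F_\xi(u_l))_l$, so it is essential for large $k$.

Fix such a $k$. By Lemma~\ref{lem:attain} the family $GF_\xi$ is attainable, and a sufficiently good approximation gives $K(\xi)$. To raise the rank, concatenate with tuples consisting of one unit segment, whose profile is $1$.
\end{proof}

\section{Prescribing the coefficients exactly}

To pass from limits to exact values, we multiply the $i$th summand by a segment of length $f_i$. The $\hs$-vector is then an affine function of the $f_i$. We truncate some vertices to make this function surjective over $\Z$ on the block.

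It suffices to prove Theorem~\ref{thm:B} for even $L$. Take $\mathcal B$, $k$ and $K(\xi)$ from Proposition~\ref{prop:flat}, and let $n_0$ be the rank. Choose a set $Z\ni0$ with $3L+2$ elements, disjoint from $[n_0]$. Put $X=Z\cup[n_0]$, $p=|Z|-1$ and $n=n_0+p$.

We first modify the family. Replace every $\Delta(I)$ by $\Delta_{Z\cup I}$, and append $M$ copies of $\frac sM\Delta_Z$, where $s>0$. A mixed volume with more than $p$ copies of $\Delta_Z$ vanishes. The mixed volume of $p$ copies of $\Delta_Z$ and $\Delta_{Z\cup I_1},\dots,\Delta_{Z\cup I_{n_0}}$ equals that of $\Delta(I_1),\dots,\Delta(I_{n_0})$. By \eqref{eq:many}, the new profile multiplied by $p!\,s^{-p}$ tends to the old one as first $s\to\infty$ and then $M\to\infty$. Fix $M$ and $s$ for which \eqref{eq:essential} is still essential.

Next append summands equal to $\{0\}$, which does not change the profile. We append two, with indices $b^+$ and $b^-$, for each $b\in Z$, and $n$ more with indices $l_1,\dots,l_n$. From now on $K(\xi)$ denotes the resulting family of rank $n$,
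\[
K_i(\xi)=\sum_{Z\subseteq I\subseteq X}c_{i,I}(\xi)\,\Delta_I\qquad(i\in[m]).
\]
Put $a=n+1-k-L$, so that $1\le a$ and $a+L\le n$. For a polynomial $\varphi(y)$ of degree at most $n+1$, let $\pi(\varphi)\in\R^{L+1}$ list the coefficients of $t^a,\dots,t^{a+L}$ in $T_{n+1}\varphi$. Let $\delta(\varphi)\in\R^L$ list their consecutive differences. Since $v_{K(\xi)}$ does not involve $y_{l_n}$, we have $T_{n+1}(y_{l_n}v_{K(\xi)})=t^{n+1}\Phi_{K(\xi)}(1/t)$. Hence
\begin{equation}\label{eq:ess2}
\xi\longmapsto\delta\bigl(y_{l_n}v_{K(\xi)}\bigr)\quad\text{is essential.}
\end{equation}

Let $\beta$ be the polynomial $\beta(x)=\binom{x+n-1}n$. For positive $c=(c_I)_{Z\subseteq I\subseteq X}$ and for $\nu=(\nu_b)_{b\in Z}$ with $0<\nu_b<c_X/2$, put
\[
W(c)=\sum_Ic_I\Delta_I,\qquad W(c,\nu)=\{x\in W(c): x_b\le|c|-\nu_b\text{ for all }b\in Z\}.
\]

\begin{lem}\label{lem:cut}
The $W(c,\nu)$ are simple $n$-dimensional generalised permutohedra with a common normal fan, and $W(c,\nu)+W(c',\nu')=W(c+c',\nu+\nu')$. For integral $c$ and $\nu$, the polytope $W(c,\nu)$ is a lattice polytope with $|W(c)\cap\Z^X|-\sum_b\beta(\nu_b)$ lattice points.
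\end{lem}

\begin{proof}
The sets $I\supseteq Z$ together with the singletons form a building set, so $W(c)$ is simple \cite[Section~7]{Pos}. Its normal fan does not depend on $c$. For $b\in Z$ we have
\[
(|c|-c_X)e_b+c_X\Delta_X\subseteq W(c)\subseteq|c|\Delta_X .
\]
So $W(c)$ coincides with $|c|\Delta_X$ in the region $x_b\ge|c|-c_X$. Thus the inequality for $b$ truncates only the vertex $|c|e_b$, and the new facet is a translate of $\nu_b\Delta_{X\setminus\{b\}}$. The truncations have disjoint closures, and for integral parameters the one at $b$ removes $\beta(\nu_b)$ lattice points. The resulting normal fan is independent of $(c,\nu)$, and the support numbers are linear in $(c,\nu)$.
\end{proof}

Put $z_b=y_{b^+}-y_{b^-}$. Let $\Gamma_b$ be the lattice of all $\nu\in\Z^m$ whose entries at $b'^+$ and $b'^-$ agree for every $b'\in Z\setminus\{b\}$. It contains the all-ones vector $\one$. Split $Z$ into sets $Z_1$ and $Z_2$ of sizes $L$ and $2(L+1)$.

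\begin{lem}\label{lem:span}
There are vectors $\nu^b\in\Gamma_b$ with positive entries, for $b\in Z$, such that
\begin{enumerate}
\item the vectors $\delta\bigl(z_b\,(\nu^b\cdot y)^n\bigr)$ with $b\in Z_1$ form a basis of $\R^L$,
\item the vectors $\pi\bigl(z_b\,\beta(\nu^b\cdot y)\bigr)$ with $b\in Z_2$ generate the group $\Z^{L+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $b$. For $0\le j<n$ consider the two polynomials
\[
z_b\,y_{b^+}^{\,n-j}\,y_{l_1}\cdots y_{l_j}
\qquad\text{and}\qquad
z_b\sum_{I\subseteq[j]}(-1)^{|I|}\,\beta\Bigl(y_{b^+}-\sum_{i\in I}y_{l_i}\Bigr).
\]
The first lies in the real span of the $z_b(\nu\cdot y)^n$ with $\nu\in\Gamma_b$. The second lies in the integer span of the $z_b\beta(\nu\cdot y)$ with $\nu\in\Gamma_b$. Both vanish if one of $z_b,y_{l_1},\dots,y_{l_j}$ does. Also $\beta(1)=1$ and $\beta(0)=\dots=\beta(1-n)=0$. So among the $y\in\N^m$ with $|y|\le j+1$, both are nonzero only at $e_{b^+}+e_{l_1}+\dots+e_{l_j}$, where they equal $1$. Hence $T_{n+1}$ maps each of them to $t^{j+1}$ plus higher terms. By triangularity, as $\nu$ runs through $\Gamma_b$, the vectors $\delta(z_b(\nu\cdot y)^n)$ span $\R^L$ and the vectors $\pi(z_b\beta(\nu\cdot y))$ generate $\Z^{L+1}$.

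These vectors are polynomial in $\nu$, so their real spans do not change if we restrict to positive $\nu$. Choosing one $b$ at a time, we obtain (1). In the same way, the first $L+1$ elements of $Z_2$ yield a subgroup of $\Z^{L+1}$ of finite index. For each prime $\wp$ dividing this index, we can choose $\nu^b\in\Gamma_b$ for the other $L+1$ elements so that their vectors form a basis modulo $\wp$. This property depends only on the classes of the $\nu^b$ modulo a power of $\wp$. By the Chinese remainder theorem, one choice works for all these primes. Adding a suitable large multiple of $\one$ makes it positive. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Write $c_i(\xi)=(c_{i,I}(\xi))_I$. For $\eta>0$ put $f^0=e_{l_n}+\eta\one\in\R^m$ and
\[
v_{\xi,\eta}(y)=\vol W\Bigl(\sum_iy_i\bigl(c_i(\xi)+\eta\one\bigr)\Bigr)-\frac1{n!}\sum_{b\in Z_1}(\eta^2\,\nu^b\cdot y)^n .
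\]
As $\eta\to0$, the polynomial $(f^0\cdot y)\,v_{\xi,\eta}$ tends to $y_{l_n}v_{K(\xi)}$, uniformly in $\xi$. By \eqref{eq:ess2} we can fix $\eta>0$ and $\xi\in\mathcal B$ such that $\eta\nu^b_i<1/3$ for all $b,i$, and
\begin{equation}\label{eq:zero}
\delta\bigl((f^0\cdot y)\,v_{\xi,\eta}\bigr)=0 .
\end{equation}

For a large integer $N$ let $c_i^N=\lfloor N(c_i(\xi)+\eta\one)\rfloor$, rounded entrywise. Let $N_b=\lfloor\eta^2N\rfloor$ for $b\in Z_1$ and $N_b=1$ for $b\in Z_2$. Then the lattice polytopes $W_i=W\bigl(c_i^N,(N_b\nu^b_i)_{b\in Z}\bigr)$ are defined. By Lemma~\ref{lem:cut}, for $y\in\N^m$ the number of lattice points in $\sum_iy_iW_i$ is the polynomial
\[
p_N(y)=\Bigl|W\Bigl(\sum_iy_ic_i^N\Bigr)\cap\Z^X\Bigr|-\sum_{b\in Z}\beta(N_b\,\nu^b\cdot y),
\]
and $N^{-n}p_N\to v_{\xi,\eta}$ coefficientwise. Put $w_i=\pi(y_ip_N)\in\Z^{L+1}$.

All terms of $p_N$ except the one indexed by $b$ are symmetric in $y_{b^+}$ and $y_{b^-}$. Multiplied by $z_b$, they are annihilated by $T_{n+1}$. So
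\begin{equation}\label{eq:diff}
w_{b^+}-w_{b^-}=\pi(z_bp_N)=-\pi\bigl(z_b\,\beta(N_b\,\nu^b\cdot y)\bigr).
\end{equation}
By Lemma~\ref{lem:span}(2), the $w_i$ generate $\Z^{L+1}$. By \eqref{eq:diff} and Lemma~\ref{lem:span}(1), the vectors $N^{-n}\delta(z_bp_N)$ with $b\in Z_1$ converge to a basis of $\R^L$. By \eqref{eq:zero}, $N^{-n}\delta((f^0\cdot y)p_N)\to0$. So the equation $\delta((f\cdot y)p_N)=0$ has a solution
\[
f=f^0+\sum_{b\in Z_1}x_b(e_{b^+}-e_{b^-})\qquad\text{with } x_b\to0\text{ as }N\to\infty.
\]
Fix $N$ so large that this solution is positive. The equation is homogeneous and linear with integer coefficients, so it also has a positive integer solution $g$. This means that $\sum_ig_iw_i=D\one$ for some $D\in\Z$.

For a positive $f\in\Z^m$ let $P_f$ be the Cayley sum of the polytopes $W_i\times[0,f_i]$. A single lattice isomorphism identifies these with the generalised permutohedra $W_i+f_i\Delta_{\{0,*\}}$, up to translation, where $*$ is a new element. They are simple and have the same normal fan. By Lemma~\ref{lem:cayley}, $P_f$ is smooth of dimension $d=n+m$ and has a regular unimodular triangulation. By \eqref{eq:cayley} its $\hs$-polynomial is $T_{n+1}\bigl((1+f\cdot y)p_N\bigr)$, and so
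\begin{equation}\label{eq:block}
(\hs_a,\dots,\hs_{a+L})=\pi(p_N)+\sum_if_iw_i .
\end{equation}
The left-hand side is nonnegative for every $f$, so the $w_i$ are nonnegative. They are not all zero, and hence $D>0$.

Choose a homomorphism $\tau\colon\Z^{L+1}\to\Z^m$ with $\sum_i\tau(x)_iw_i=x$ for all $x$. Given $\mathbf b=(b_0,\dots,b_L)$ as in the theorem, put $q=\lfloor b_0/D\rfloor$ and
\[
f=qg+\tau\bigl(\mathbf b-\pi(p_N)-qD\one\bigr).
\]
The entries of the second term are $O(1+\varepsilon b_0)$, with a constant independent of $\mathbf b$. So $f$ is positive if $\varepsilon$ is small and $C$ is large. For this $f$, the block \eqref{eq:block} equals $\mathbf b$.
\end{proof}

\section{Linear inequalities and a question}

The linear counterpart of Corollary~\ref{cor}(3) needs only standard examples.

\begin{prop}\label{prop:linear}
The closed convex hull of the $\hs$-vectors of $d$-dimensional IDP polytopes is the polyhedron defined by $\hs_0=1$ and \eqref{eq:APP}.
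\end{prop}

\begin{proof}
One inclusion is \cite[Corollary~2.2]{APP}. The cone defined by \eqref{eq:APP} in the coordinates $\hs_1,\dots,\hs_d$ is generated by the coefficient vectors of $t^k$ and of $t^k+\dots+t^{d+1-k}$, for $1\le k\le(d+1)/2$. Since $(1,0,\dots,0)$ occurs, it remains to find IDP polytopes whose $\hs$-vectors tend to infinity in each of these directions.

Free joins preserve IDP and multiply $\hs$-polynomials, and lattice pyramids are free joins with a point. The free join of $k$ segments of length $N+1$ has dimension $2k-1\le d$ and $\hs$-polynomial $(1+Nt)^k$. This gives the direction $t^k$. The simplex $\conv(e_1,\dots,e_r,-N\one)\subset\R^r$ has a unimodular triangulation, obtained by successive stellar subdivisions at the lattice points on the diagonal. Its $\hs$-polynomial is $1+N(t+\dots+t^r)$. For $r=d+2-2k$, its free join with $k-1$ segments of length $N+1$ gives the other direction.
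\end{proof}

We do not know whether the factor $k$ in Corollary~\ref{cor}(1) is needed for polytopes.

\begin{question}
Is there a constant $c>0$, independent of the dimension, such that every IDP polytope satisfies $\hs_j\ge c\min(\hs_i,\hs_k)$ for all $i<j<k$?
\end{question}

\end{document}
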